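\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Span}{Span}

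\begin{document}
\title[A sharp order bound for the prolate spheroidal property]
{A sharp order bound for the matrix valued discrete-continuous prolate spheroidal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-band limiting rests on integral operators that commute with differential operators.
Casper, Gr\"unbaum, Yakimov and Zurri\'an studied such pairs for self-adjoint bispectral
Darboux transformations of the Hermite, Laguerre and Jacobi functions with values in
$N\times N$ matrices. For robust transformations of degree $(d_1,d_2)$ they stated the bound
$2d_1d_2$ on the order of the commuting operator. We prove the bound $Nd_1d_2+2$, with no
robustness assumption, for the commuting differential operator and for the commuting shift
operator. We also prove that the coefficient $N$ is optimal for every $N$. Thus the earlier
coefficient can be halved in the scalar case, while the earlier bound fails for every
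$N\geq3$. The upper bound comes from a Riemann--Roch count in the Fourier algebra. The lower
bound applies to all differential operators and comes from a symbol calculus in which the
discrete cutoff is a variable.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discrete-continuous bispectral functions}
A function $\Psi(k,x)$ of an integer $k$ and a real variable $x$ is \emph{bispectral} if it is an
eigenfunction of a shift operator in $k$ and of a differential operator in $x$. The notion
originates with Duistermaat and Gr\"unbaum \cite{DG}. The \emph{classical} examples are
\[
\Psi(k,x)=\pi_k(x)\sqrt{w(x)}\,I_N,\qquad k\geq0,\quad x\in V,
\]
where the $\pi_k$ are the orthonormal polynomials of a Hermite, Laguerre or Jacobi weight $w$ on
an open interval $V$.

Genuinely matrix valued examples are produced by Darboux transformations \cite{GHY,CGYZ}. One
starts from a shift operator $P$ acting on the left and a differential operator $D$ acting on the
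right with $P\cdot\Psi=\Psi\cdot D$. The operators that occur in such pairs form the left and right
\emph{Fourier algebras} of $\Psi$. A \emph{self-adjoint bispectral Darboux transformation}
$\wt\Psi$ of $\Psi$ satisfies
\[
\wt\Psi=F(k)^{-1}P\cdot\Psi\,G(x)^{-1},\qquad \Psi=P^*F(k)^{-\top}\cdot\wt\Psi\,G(x)^{-\top}
\]
with invertible matrix functions $F$ and $G$; see Definition \ref{def}. Its \emph{degree}
$(d_1,d_2)$ consists of the bandwidth of $P$, which is twice the largest shift in $P$, and the
order of $D$.

\subsection{The prolate spheroidal property}
Fix $n\geq0$ and $t\in V$, and let $J$ be either component of $V\setminus\{t\}$. Limiting $k$ to
$\{0,\dots,n\}$ and $x$ to $J$ gives an integral operator and a block matrix,
\begin{equation}\label{TS}
(Tu)(y)=\int_Ju(x)\sum_{k=0}^n\wt\Psi(k,x)^\top\wt\Psi(k,y)\,dx,\qquad
S=\Big(\int_J\wt\Psi(j,x)\wt\Psi(k,x)^\top dx\Big)_{j,k=0}^n.
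\end{equation}
The \emph{prolate spheroidal property}, named after the work of Slepian and Pollak \cite{SP}, is
the existence of a differential operator commuting with $T$ and of a shift operator commuting
with $S$. As in \cite[Theorem 6.1]{CGYZ}, commutation with $T$ is tested on smooth functions with
compact support in $V$; these need not vanish at $t$. Since $T$ has finite rank, the point is to
bound the order independently of $n$.

For the classical functions Gr\"unbaum \cite{G} found commuting operators of order two. Their
algebraic form is explained in \cite{Per,GVZ} and is extended to a class of matrix polynomials in
\cite{GPZ}. The idea of reaching Darboux transformations by comparing the growth of a Fourier
algebra with the number of boundary conditions was announced in \cite{GY} and carried out by Casper
and Yakimov \cite{CY} for scalar functions of two continuous variables. A version for exceptional
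polynomials is in \cite{CGZ}. In the present setting, the Main Theorem and Theorem 6.2 of Casper,
Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ} state the bound $2d_1d_2$ for every $N$. They assume
that the leading terms of $P$ and $D$ are nondegenerate or, more generally, that the
transformation is robust. We know of no better general bound, and of no lower bound that grows
with the degree. Two questions arise:
\begin{enumerate}
\item Is a nondegeneracy assumption needed?
\item What is the best coefficient of $d_1d_2$ in a bound on the order?
\end{enumerate}

\subsection{Results}
The following theorem answers both.

\begin{maintheorem}
Let $\wt\Psi$ be an $N\times N$ self-adjoint bispectral Darboux transformation of degree $(d_1,d_2)$
of a classical function. For all $n$, $t$ and $J$ the following hold.
\begin{enumerate}
\item The operator $T$ commutes with a formally symmetric differential operator of positive order
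at most $Nd_1d_2+2$ in the right Fourier algebra of $\wt\Psi$.
\item The corresponding shift operator in the left Fourier algebra has positive bandwidth at most
$Nd_1d_2+2$ and commutes with $S$, where $S$ includes the endpoint mass of $\wt\Psi$ if there is one.
\end{enumerate}
If $Nd_2$ is odd, both bounds improve to $Nd_1d_2$. The coefficient $N$ is optimal:
\begin{enumerate}\setcounter{enumi}{2}
\item There are constants $C_N$, with $C_1=0$, such that for every $N$ and every even $d_1\geq2N$
some transformation of Jacobi type and degree $(d_1,1)$, with nondegenerate leading terms, has the
following property. For each $t$ and all large $n$, every differential operator of order less than
$Nd_1-C_N$ that commutes with $T$ is a constant scalar.
\end{enumerate}
\end{maintheorem}

Some comments are in order.
\smallskip

(1) For $N=1$ the coefficient $2$ of \cite{CGYZ} drops to $1$. For $N=d_2=1$ the best possible bound
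is exactly $d_1$.
\smallskip

(2) By part (3), the bound $2d_1d_2$ is false for every $N\geq3$, even with nondegenerate leading
terms. The discrepancy can be traced to \cite[Lemma 4.2]{CGYZ}. That lemma asserts that the
symmetric classical operators of bandwidth $\leq2\ell$ and order $\leq2m$ span a space of dimension at
least $N^2(\ell+1)(m+1)$. The dimension is in fact
\begin{equation}\label{cl}
\Delta(\ell,m):=N^2\ell m+\binom{N+1}2(\ell+m+1).
\end{equation}
For $\ell=m=0$, for instance, the space consists of the constant symmetric matrices. The two counts
agree only for $N=1$. We use none of the estimates of \cite{CGYZ}.
\smallskip

(3) When $w$ has an integer exponent at an end of $V$, the inner product that makes the
$\wt\Psi(k,\cdot)$ orthonormal may have a term supported at that end, of the kind familiar from Krall
polynomials. This is the endpoint mass in part (2); see Section \ref{mass}. It is zero if the exponent
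is not an integer, and also if the $\wt\Psi(k,\cdot)$ are orthonormal in $L^2(V)$. In
\cite[Theorem 5.10]{CGYZ} the boundary terms at that end are assumed to vanish.
\smallskip

(4) The extremal examples have $d_2=1$. For a prescribed $d_2\geq2$ we do not determine the best
bound, and in general we do not decide whether the additive constant $2$ is needed when $d_1d_2>0$.
\smallskip

Section \ref{s2} describes the classical Fourier algebra and puts Darboux transformations in a normal
form. Section \ref{s3} estimates the growth of the transformed Fourier algebra. Parts (1) and (2) of
the Main Theorem are proved in Section \ref{s4}. Section \ref{s5} derives an obstruction to commuting
operators of low order, and Section \ref{s6} applies it to the examples that prove part (3).

\medskip\noindent\textbf{Notation and conventions.}
Dimensions are over $\R$ unless indicated. The index $k$ is nonnegative, as in
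\cite[Theorem 6.2]{CGYZ}. References to \cite{CGYZ} are to the arXiv version. The degree of a rational
function is the degree of its numerator minus that of its denominator. From now on we transpose
and conjugate by $\sqrt w$, so that differential operators act from the left on column vectors in
$L^2(V,w)^N$. We write $\cP=\R[x]^N$, and $\cP_n$ for its elements of degree at most $n$.

\section{Fourier algebras and Darboux transformations}\label{s2}
\subsection{Basic definitions}
The classical data, with $\alpha,\beta>-1$, are as follows.
\[
\begin{array}{l|cccc}
&V&w&p&\lambda_k\\\hline
\text{Hermite}&\R&e^{-x^2}&1&2k\\
\text{Laguerre}&(0,\infty)&x^\alpha e^{-x}&x&k\\
\text{Jacobi}&(-1,1)&(1-x)^\alpha(1+x)^\beta&1-x^2&k(k+\alpha+\beta+1)
\end{array}
\]
A star denotes the formal adjoint with respect to $w$, so $\partial^*=-\partial-w'/w$. Put
$\eta=p\partial$, $E=\partial^*p\partial$ and $p_1=(pw)'/w$. Then $p_1$ is a polynomial of degree one,
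$E\pi_k=\lambda_k\pi_k$, and
\begin{equation}\label{rel}
[E,x]=-2\eta-p_1,\qquad \eta^*=-\eta-p_1,\qquad \eta^2=(p'-p_1)\eta-pE.
\end{equation}
The \emph{bilinear concomitant} $\cC_A$ of a differential operator $A$ is the bilinear differential
expression determined by
\[
\big(w\,\cC_A(y,z)\big)'=w\,\big(z^\top Ay-(A^*z)^\top y\big).
\]
It vanishes when $A$ has order zero, and
\begin{equation}\label{prod}
\cC_{AB}(y,z)=\cC_A(By,z)+\cC_B(y,A^*z),\qquad \cC_{A^*}(y,z)=-\cC_A(z,y).
\end{equation}
On scalar functions $\cC_\eta(y,z)=pyz$ and $\cC_E(y,z)=y\,\eta z-(\eta y)z$. We write $\cC_A(t)=0$ if
$\cC_A(y,z)$ vanishes at $t$ for all smooth $y,z$.

\subsection{The classical Fourier algebra}
Let $\cA^\ell$ be the space with basis
\begin{equation}\label{basis}
x^iE^j\quad(0\leq i\leq\ell),\qquad x^{i-1}\eta E^j\quad(1\leq i\leq\ell),\qquad j\geq0.
\end{equation}

\begin{lemma}\label{classical}
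A scalar differential operator $A$ with smooth coefficients on $V$ satisfies
$A\pi_k\in\Span\{\pi_j:|j-k|\leq\ell\}$ for all $k$ if and only if $A\in\cA^\ell$.
\end{lemma}

\begin{proof}
In the basis $\pi_k$ the operator $E$ is diagonal and $x,\eta$ are tridiagonal. This gives one
implication. Conversely, let $A$ be banded as stated. It preserves polynomials, so its coefficients
are polynomials.

In the Hermite case it follows that $A\in\cA^s$ for some least $s$. If $s>0$, then
$A\equiv x^su(E)+x^{s-1}\partial v(E)$ modulo $\cA^{s-1}$ with $(u,v)\neq0$. The two outer diagonals of
$A$ are nonzero multiples of $u(\lambda_k)$ and $u(\lambda_k)+2v(\lambda_k)$. Hence $s\leq\ell$.

In the other cases put $x=\theta^2/4$, $\gamma=0$ (Laguerre) or $x=-\cos\theta$, $\gamma=1$ (Jacobi). Then
$E=-\partial_\theta^2+\cdots$, and
$(\lambda_{k+s}-\lambda_k)^2=2\gamma s^2(\lambda_{k+s}+\lambda_k)+\gamma_s$ with $\gamma_s$ independent of $k$.
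With $\{\cdot,\cdot\}$ the anticommutator, the band condition gives
\[
\ad_E\prod_{s=1}^\ell\big(\ad_E^2-2\gamma s^2\{E,\cdot\}-\gamma_s\big)A=0.
\]
If $A=u(\theta)\partial_\theta^j+\cdots$, the top coefficient of this identity is
$\partial_\theta\prod_s(\partial_\theta^2+\gamma s^2)u=0$. Also $u$ is $p^{-j/2}$ times a polynomial in $x$, so it
has the parity of $j$ as a function of $\theta$. Thus $u$ is a polynomial in $x$ of degree $\leq\ell$ for
even $j$, and $\sqrt p$ times a polynomial of degree $\leq\ell-1$ for odd $j$. Subtract an element of
$\cA^\ell$ with the same leading term and use induction on $j$.
\end{proof}

Let $\cA=\bigcup_\ell\cA^\ell$. It is the algebra generated by $x$ and $E$, and $M_N(\cA)$ is the Fourier
algebra of $\Psi$. By \eqref{prod}, $w\,\cC_A(y,z)$ tends to zero at both ends of $V$ for $A\in M_N(\cA)$
and $y,z\in\cP$. So $A^*$ is the adjoint of $A$ on $\cP$, and each $\cA^\ell$ is stable under $*$.

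\subsection{Bispectral Darboux transformations}
Let $Q$ be the operator $D$ written in our conventions. The relations of
\cite[Definition 2.6 and Theorem 2.7]{CGYZ} then take the following form.

\begin{definition}\label{def}
A \emph{self-adjoint bispectral Darboux transformation} of degree $(d_1,d_2)$ consists of an operator
$Q\in M_N(\cA)$ of bandwidth $d_1=2b$ and order $d_2$, invertible matrices $F(k)$ for $k\geq0$, and a
smooth invertible matrix function $G$ on $V$, such that
\begin{equation}\label{darb}
Q^*g^{-1}Q=f,\qquad Qf^{-1}Q^*=g\qquad\text{on }\cP.
\end{equation}
Here $g=G^\top G$, and $f(\pi_kv)=\pi_kF(k)F(k)^\top v$ for $v\in\R^N$. The transformed function is
$\wt\Psi(k,\cdot)=\sqrt w\,\Phi_k^\top$, where $\Phi_k=G^{-\top}(Q\pi_k)F(k)^{-\top}$.
\end{definition}

By \eqref{darb}, $Q$ is injective on $\cP$ and $g$ is a matrix polynomial in $x$. By Lemma
\ref{classical}, $Q\in M_N(\cA^b)$ and $f=f(E)$ is a matrix polynomial in $E$. The next lemma adapts the
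usual column reduction of polynomial matrices. It shows that the positivity of $g$ can replace any
nondegeneracy assumption.

\begin{lemma}\label{reduce}
Without changing the $\Phi_k$, and keeping $Q\in M_N(\cA^b)$, we may assume that the columns of $Q$ have
orders $r_1,\dots,r_N\leq d_2$ and that their leading coefficients form a matrix $\Gamma(x)$ which is
invertible on $V$. Then $\rho:=\sum r_i$ is the degree of the polynomial $\det f$.
\end{lemma}

\begin{proof}
For $\Xi\in GL_N(\R[\lambda])$ we may replace $Q$ by $Q\,\Xi(E)$ and $F(k)$ by $\Xi(\lambda_k)^\top F(k)$. Among the
choices with all $r_i\leq d_2$, take one with least $\sum r_i$. Let $\gamma_i$ be the $i$-th column of $\Gamma$
multiplied by $(-1)^{\lfloor r_i/2\rfloor}p^{-r_i/2}$. Compare terms of order $r_i+r_j$ in the first identity of
\eqref{darb}. This shows that $\deg f_{ij}\leq(r_i+r_j)/2$ and that $\gamma_i^\top g^{-1}\gamma_j$ is the coefficient of
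$E^{(r_i+r_j)/2}$ in $f_{ij}$. So the Gram matrix $(\gamma_i^\top g^{-1}\gamma_j)$ is constant, and its entries with
$r_i+r_j$ odd vanish.

Suppose it is singular. As $g>0$, there is a relation $\sum c_i\gamma_i=0$ with constant $c_i$ among columns whose
orders have equal parity. Choose $j$ with $c_j\neq0$ and $r_j$ largest. Replacing the column $Q_j$ by
$\sum c_iQ_iE^{(r_j-r_i)/2}$ lowers $r_j$, a contradiction. Hence the Gram matrix is invertible, which gives
both claims.
\end{proof}

We assume this normal form in Sections \ref{s2}--\ref{s4}. Let $\K=\R(x)$ and $\cD=\K[\partial]$. The normal
form has two consequences.

First, each row operator in $\cD^N$ is congruent modulo $\cD^NQ$ to a unique one whose $j$-th entry has
order less than $r_j$ for all $j$. Correspondingly, the values $y_j^{(i)}(x_0)$ with $i<r_j$ are free initial
data for $Qy=0$, and an operator that kills $\ker Q$ is right divisible by $Q$.

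Second, let $B=\beta\partial^s+\cdots\in M_N(\cD)$. Then
\begin{equation}\label{lead}
(Q^*BQ)_{ij}=(-1)^{r_i}(\Gamma^\top\beta\,\Gamma)_{ij}\,\partial^{s+r_i+r_j}+\cdots.
\end{equation}
So $B\mapsto Q^*BQ$ is injective. By induction on $s$, $B$ has no poles on $V$ if $Q^*BQ$ has none.

\begin{lemma}\label{transfer}
If $B\in M_N(\cD)$ and $C=Q^*BQ$ lies in $M_N(\cA)$, then $gBQ=Qf^{-1}C$ on $\cP$.
\end{lemma}

\begin{proof}
Put $X=gBQ-Qf^{-1}C$. Choose a polynomial $u\neq0$ such that $BQu$ has polynomial coefficients. The
second identity in \eqref{darb} shows that $X$ vanishes on $u\cP$.

The space $\cA^\ell$ is finitely generated as a right $\R[E]$-module, and by $*$ also as a left module. Hence
$\cA^\ell/(\det f)\cA^\ell$ is finite dimensional, and right multiplication by some nonzero polynomial $\phi(E)$
kills it. So $C\phi(E)=fA$ with $A\in M_N(\cA)$. Then $X\phi(E)=gBQ\phi(E)-QA$ is a differential operator
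annihilated on the left by $Q^*g^{-1}$, and is therefore zero. Thus $X$ vanishes on $\pi_k\R^N$ for all $k$
beyond some $k_0$. By positivity, $u^2\cP_{k_0}$ projects orthogonally onto $\cP_{k_0}$. Hence $X=0$.
\end{proof}

Define
\[
\cS^{\ell,m}=\{B\in M_N(\cD):\ B^*=B,\ \ord B\leq2m,\ Q^*BQ\in M_N(\cA^\ell)\}.
\]
For $B\in\cS^{\ell,m}$ write $Q^*BQ\,\pi_k=\sum_j\pi_jC_{jk}$. Lemma \ref{transfer} gives
\begin{equation}\label{RL}
R\Phi_k=\sum_j\Phi_jL_{jk},\qquad\text{where}\quad R=GBG^\top,\quad L_{jk}=F(j)^{-1}C_{jk}F(k)^{-\top}.
\end{equation}
So $R$ and $L$ are corresponding symmetric elements of the two Fourier algebras of $\wt\Psi$, of order
$\leq2m$ and bandwidth $\leq2\ell$.

\section{Growth of Fourier algebras under Darboux transformations}\label{s3}
In this section we prove the following estimate, in which $\Delta$ is given by \eqref{cl}.

\begin{theorem}\label{growth}
With $\delta$ as in \eqref{delta} below, $\dim\cS^{\ell,m}\geq\Delta(\ell,m)-\delta$ for all $\ell,m\geq0$. Moreover
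$\delta\leq N^2bd_2$, with strict inequality if $Nd_2$ is odd.
\end{theorem}

A symmetric operator has the form $Q^*BQ$ exactly when both it and its concomitant vanish on $\ker Q$.
Lagrange's identity makes these two sets of conditions dependent. We count the independent ones by an
Euler characteristic.

\subsection{The bundle of a Darboux transformation}
A \emph{triple} is a real vector space $W$ with two subspaces $W_0,W_\infty$. Put
\[
h^0=\dim(W_0\cap W_\infty),\qquad h^1=\dim W/(W_0+W_\infty),\qquad\chi=h^0-h^1.
\]
By the snake lemma, $\chi$ is additive in short sequences that are exact on all three components.

Let $\cO\subset\K$ be the local ring of functions of degree $\leq0$. Suppose that $W$ is a finite dimensional
$\K$-space, $W_0$ an $\R[x]$-lattice and $W_\infty$ an $\cO$-lattice, so that the triple is a vector bundle on the
projective line. Then $h^0$ and $h^1$ are finite, and enlarging either lattice by $s$ dimensions raises $\chi$
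by $s$. The basic case is $\chi(\K,\R[x],x^\ell\cO)=\ell+1$.

Put $\zeta=x^{-1}\eta$ and $\cB=\sum_j(\cO E^j+\cO\zeta E^j)$. Using \eqref{rel} and $E\eta\in\cA^1$, one checks that $\cB$ is
a ring, stable under $*$ and under conjugation by $x^{\pm1}$. By \eqref{basis}, $\cA\cap x^\ell\cB=\cA^\ell$.

Let $\cI=\cD^NQ$ and $\cM=\cD^N/\cI$, and let $e_1,\dots,e_N$ denote the unit rows and their classes. Then
$\dim_\K\cM=\rho$. The rows of $f=Q^*g^{-1}Q$ lie in $\cI$, so $\det f(E)$ kills each $e_i$. Hence
\[
\cM_0=\sum_i\cA e_i,\qquad\cM_\infty=\sum_i\cB e_i
\]
are lattices in $\cM$.

\begin{lemma}\label{bezout}
We have $\chi(\cM)\leq b\rho+\rho/2$.
\end{lemma}

\begin{proof}
Give $\widehat\cM=\cD^N/\cD^Nf$ the analogous lattices. Since
$\widehat\cM=(\K\oplus\K\eta)\otimes_\R(\R[E]^N/\R[E]^Nf)$, it has rank $2\rho$ and $\chi(\widehat\cM)=\rho$. The map
$\widehat\cM\to\cM$ is onto on all components. Its kernel $\cL$ has rank $\rho$ and $\chi(\cL)=\rho-\chi(\cM)$.

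Let $\cL'\subset\cL$ be the $\K$-span of the rows of the operators $E^jQ$. Then $\cL=\cL'+\eta\cL'$, and $\eta$ induces a
$\K$-linear surjection $\cL'\to\cL/\cL'$. So $s=\dim_\K\cL'\geq\rho/2$. Thus $\cL$ has a basis made of $s$ rows of the
$E^jQ$, which lie in $\cL_0\cap x^b\cL_\infty$, and $\rho-s$ rows of the $\eta E^jQ$, which lie in
$\cL_0\cap x^{b+1}\cL_\infty$. Therefore $\chi(\cL)\geq s(1-b)-(\rho-s)b\geq\rho/2-b\rho$.
\end{proof}

\subsection{Bilinear concomitants on the bundle}
Let $\Lambda=\bigwedge^2_\K\cM$, and define
$\nabla(X\wedge Z)=\partial X\wedge Z+X\wedge\partial Z+(w'/w)X\wedge Z$. For $A\in\cD$ let $[X,Z]_A\in\Lambda$ be obtained from
$\cC_A(y,z)$ by replacing each product $y^{(i)}z^{(j)}$ with $\partial^iX\wedge\partial^jZ$. The product rule in
\eqref{prod} carries over, and
\begin{equation}\label{lagr}
\nabla[X,Z]_A=AX\wedge Z-X\wedge A^*Z.
\end{equation}
Fix $\ell\geq0$. We put two bundle structures $\Lambda'$ and $\Lambda''$ on $\Lambda$. The first will contain the
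concomitants, and the second their derivatives.

For the finite part, let $\cM_1=p\cM_0+\eta\cM_0$. This is an $\R[x]$-module between $p\cM_0$ and $\cM_0$. Set
\[
\Lambda'_0=\cM_0\wedge\cM_1,\qquad\Lambda''_0=\cM_0\wedge\cM_0+p^{-1}\cM_1\wedge\cM_1.
\]

At infinity, put $\iota=2-\deg p$ and $\gamma=(p'-p_1)/x=-pw'/(xw)\in\cO$. Then
$\zeta^2=\gamma\zeta-px^{-2}(E+\zeta)$. If $\iota>0$, then $\gamma$ is a unit and $\gamma^{-1}\zeta$ induces an $\cO$-linear
idempotent on $\cM_\infty/x^{-\iota}\cM_\infty$. Lifting bases of its image and kernel gives a decomposition of
$\cO$-modules
\begin{equation}\label{split}
\cM_\infty=\cM_+\oplus\cM_-,\qquad(\zeta-\gamma)\cM_+\subset x^{-\iota}\cM_\infty,\qquad\zeta\cM_-\subset x^{-\iota}\cM_\infty.
\end{equation}
If $\iota=0$, take $\cM_+=0$. Set
\[
\Lambda'_\infty=x^{\ell+1}\big(\cM_+\wedge\cM_-+x^{-\iota}\cM_\infty\wedge\cM_\infty\big),\qquad
\Lambda''_\infty=x^\ell\cM_\infty\wedge\cM_\infty.
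\]

Finally we define two integers $\rho_1,\rho_2\in[0,\rho]$. List the local length of $\cM_0/\cM_1$ at each zero of
$p$, followed by $\iota$ copies of the rank of $\cM_+$. Put
$\varepsilon=(\rho_1-\rho/2)^2+(\rho_2-\rho/2)^2$. Write $\cM(\ell)$ for the triple $(\cM,\cM_0,x^\ell\cM_\infty)$.

\begin{lemma}\label{lattices}
\begin{enumerate}
\item For $A\in\cA$ we have $[\cM_0,\cM_0]_A\subset\Lambda'_0$. For $A\in\cB$ we have
$[\cM_\infty,x^\ell\cM_\infty]_A\subset\Lambda'_\infty$.
\item The formula $(\phi,\omega)\mapsto\nabla\omega-2\sum_i\phi_i\wedge e_i$ defines a map of triples
$\cM(\ell)^N\oplus\Lambda'\to\Lambda''$ which is onto on all three components.
\item We have $\chi(\Lambda')-\chi(\Lambda'')=\rho/2-\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the product rule it suffices to treat generators of $\cA$ and $\cB$. Functions give zero, and
\[
[X,Z]_E=X\wedge\eta Z-\eta X\wedge Z,\qquad[X,Z]_\zeta=px^{-1}X\wedge Z.
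\]
Only the case of $E$ at infinity needs comment. For $X,Z\in\cM_\infty$, \eqref{split} gives
\[
[X,x^\ell Z]_E\equiv x^{\ell+1}\gamma\,(X_-\wedge Z_+-X_+\wedge Z_-)\pmod{x^{\ell+1-\iota}\cM_\infty\wedge\cM_\infty}.
\]

(2) The inclusion $\nabla\Lambda'_0\subset\Lambda''_0$ follows from
\begin{equation}\label{two}
\nabla(X\wedge pZ)=\eta X\wedge Z-X\wedge\eta^*Z,\qquad
\nabla(X\wedge\eta Z)=p^{-1}\eta X\wedge\eta Z-X\wedge EZ.
\end{equation}
The inclusion $\nabla\Lambda'_\infty\subset\Lambda''_\infty$ follows from \eqref{split} and
\[
\nabla(X\wedge Z)=(x/p)\big((\zeta-\gamma)X\wedge Z+X\wedge\zeta Z\big),\qquad\deg(x/p)=\iota-1.
\]
For surjectivity, \eqref{two} reduces $\Lambda''_0$ to $\cM_0\wedge\cM_0$ modulo $\nabla\Lambda'_0$. In each of the three
components we are then left with sums of terms $Ae_i\wedge Z$. By \eqref{lagr} such a term equals
$e_i\wedge A^*Z+\nabla[e_i,Z]_A$, which is in the image by (1).

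(3) Put $c_i=\binom{\rho_i}2+\binom{\rho-\rho_i}2=\rho^2/4-\rho/2+(\rho_i-\rho/2)^2$. A local basis of $\cM_0$ adapted to
$\cM_1$ shows that $\Lambda''_0/\Lambda'_0$ has length $c_i$ at the corresponding zero of $p$; elsewhere it is zero.
The length of $x\Lambda''_\infty/\Lambda'_\infty$ is the sum of the remaining $\iota$ numbers $c_i$. Hence
$\chi(\Lambda')-\chi(\Lambda'')=\binom\rho2-c_1-c_2=\rho/2-\varepsilon$.
\end{proof}

Let $\Omega$ be the kernel of the map in (2). Then
\begin{equation}\label{chiO}
\chi(\Omega)=N\big(\chi(\cM)+\rho\ell\big)+\rho/2-\varepsilon.
\end{equation}
Let $\Sigma$ be the space of symmetric $C\in M_N(\cD)$ with $\ord C_{ij}\leq2m+r_i+r_j$. Make it a triple by
$\Sigma_0=\Sigma\cap M_N(\cA)$ and $\Sigma_\infty=\Sigma\cap M_N(x^\ell\cB)$. For symmetric $C$ put
\begin{equation}\label{res}
\phi_i=\sum_jC_{ij}e_j,\qquad\omega=\sum_{i,j}[e_j,e_i]_{C_{ij}}.
\end{equation}
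By \eqref{lagr} and Lemma \ref{lattices}(1), this defines a map of triples $\Sigma\to\Omega$.

\begin{lemma}\label{exact}
On the ambient spaces the map $\Sigma\to\Omega$ is onto. Its kernel consists of the operators $Q^*BQ$ with
$B\in M_N(\cD)$ symmetric of order $\leq2m$.
\end{lemma}

\begin{proof}
We work on a subinterval of $V$ free of poles. An element of $\Lambda$ can be evaluated on $y,z\in\ker Q$ by
$X\wedge Z\mapsto(Xy)(Zz)-(Xz)(Zy)$. Since the initial data are free, it is determined by these values. The
value of $\omega$ in \eqref{res} is $2\,\cC_C(y,z)$. So by \eqref{prod} every symmetric $Q^*BQ$ maps to zero.

Conversely, let $C$ map to zero. As $\phi=0$ and $C=C^*$, we have $C=Q^*C_1$ with $C_1\in M_N(\cD)$. Let
$y\in\ker Q$ and $u=C_1y$, so that $Q^*u=0$. As $\omega=0$, we have $\cC_{Q^*}(u,z)=0$ for $z\in\ker Q$. This
expression involves only the $z_j^{(i)}$ with $i<r_j$, so it vanishes for all smooth $z$. Differentiating gives
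$u^\top Qz=0$ for all $z$, and so $u=0$. Hence $C_1=BQ$. By \eqref{lead}, $B$ is symmetric of order $\leq2m$.

For surjectivity, lift $(\phi,\omega)\in\Omega$ to $(\cD^N)^N\oplus\bigwedge^2\cD^N$. Then
$\nabla\omega-2\sum\phi_i\wedge e_i$ lies in $\cI\wedge\cD^N$. For $X\in\cI$ we have
$X\wedge A^*e_i=AX\wedge e_i-\nabla[X,e_i]_A$. So the lift can be corrected to satisfy
$\nabla\omega=2\sum\phi_i\wedge e_i$ exactly. Let $C$ be the operator with rows $\phi_i$. The map
$X\wedge Z\mapsto Z^*X-X^*Z$ kills the image of $\nabla$ and sends $\sum\phi_i\wedge e_i$ to $C-C^*$. So $C$ is
symmetric. Inspection of the terms with most derivatives shows that $\nabla$ is injective on
$\bigwedge^2\cD^N$. So $\omega$ is given by \eqref{res}. Finally, by \eqref{lead} we can subtract symmetric
operators $Q^*BQ$ from $C$ until it lies in $\Sigma$.
\end{proof}

\subsection{The estimate}
Let $N_e$ and $N_o$ be the numbers of even and odd $r_i$, and define
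\begin{equation}\label{delta}
\delta=N\big(\chi(\cM)-\rho/2\big)+N_eN_o/2-\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem \ref{growth}]
Expand an element of $\Sigma$ in the operators $E^j$ and $\eta E^j$, split each coefficient into a polynomial
and a function of negative degree, and symmetrize. This shows that $h^1(\Sigma)=0$. By Lemma \ref{exact},
$h^1(\Omega)=0$ as well, and $\cS^{\ell,m}$ is isomorphic to the kernel of
$\Sigma_0\cap\Sigma_\infty\to\Omega_0\cap\Omega_\infty$. Therefore $\dim\cS^{\ell,m}\geq h^0(\Sigma)-\chi(\Omega)$.

By \eqref{basis}, the elements of $\cA^\ell$ of order $\leq s$ form a space of dimension
$(s+1)\ell+\lfloor s/2\rfloor+1$. The symmetric ones of order $\leq2s$ form a space of dimension $(\ell+1)(s+1)$.
Summing over the entries on and above the diagonal gives
\[
h^0(\Sigma)=\Delta(\ell,m)+N\rho\ell+\tfrac12(N+1)\rho-\tfrac12N_eN_o.
\]
For $Q=I_N$ this proves \eqref{cl}. In general, together with \eqref{chiO}, it proves the dimension estimate.

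Lemma \ref{bezout} gives $\delta\leq Nb\rho+N_eN_o/2-\varepsilon$. If $b=0$, then $d_2$ and all $r_i$ are even, and
$\delta\leq0$. Let $b\geq1$. Each $r_i$ whose parity differs from that of $d_2$ is less than $d_2$. So
$N_eN_o\leq N\min(N_e,N_o)\leq N(Nd_2-\rho)$, and
\[
\delta\leq N^2bd_2-N(b-\tfrac12)(Nd_2-\rho)-\varepsilon.
\]
If $Nd_2$ is odd, then either $\rho<Nd_2$, or $\rho$ is odd and $\varepsilon>0$.
\end{proof}

\section{Main theorem: the upper bound}\label{s4}
\subsection{Endpoint masses}\label{mass}
The functions $\Phi_k$ are square integrable. Indeed, for $y,h\in\cP$ the Cauchy--Schwarz inequality and
\eqref{darb} give $\langle Qy,h\rangle^2\leq\langle fy,y\rangle\langle gh,h\rangle$. Polynomials are dense in
$L^2(V,(1+\|g\|)w)$, so we may take for $h$ the restriction of $g^{-1}Qy$ to any compact interval. This
yields $\int_V(Qy)^\top g^{-1}Qy\,w\leq\langle fy,y\rangle$.

Integration by parts now gives, for $y,z\in\cP$,
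\[
\langle fy,z\rangle=\int_V(Qz)^\top g^{-1}Qy\,w\,dx+\mathfrak m_+(y,z)+\mathfrak m_-(y,z),
\]
where $\mathfrak m_\pm(y,z)$ is the limit of $\pm w\,\cC_{Q^*}(g^{-1}Qy,z)$ at the right or left end of $V$. These
are the \emph{endpoint masses}. Each is a finite limit of $w$ times a rational function. So it vanishes
unless the end is finite and $w$ has an integer exponent there, in which case it depends only on finite
jets of $y,z$ at that end. If the $\Phi_k$ are orthonormal, then $\mathfrak m_++\mathfrak m_-=0$, and hence both vanish.

Let $\mathfrak m$ be the mass at the end of $V$ that bounds $J$. In part (2) of the Main Theorem, $S$ is the
matrix of the form
\[
\mathfrak s(y,z)=\int_J(Qz)^\top g^{-1}Qy\,w\,dx+\mathfrak m(y,z)
\]
in the basis of $\cP_n$ given by the columns of the $\pi_kF(k)^{-\top}$. For $\mathfrak m=0$ this is \eqref{TS}.

\subsection{The commuting operators}
In our conventions $Tu=\sum_{k\leq n}\Phi_k\int_J\Phi_k^\top u\,w\,dx$. The passage from a dimension estimate to
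commuting operators follows \cite{CY,CGYZ}.

\begin{theorem}\label{upper}
Let $m\geq1$ satisfy $Nm>\delta$, and assume that $n\geq d_2$ or $m\geq Nbd_2$. Then there is $B\in\cS^{m,m}$
such that the operators $R$ and $L$ of \eqref{RL} have positive order and bandwidth and commute with $T$
and $S$, respectively.
\end{theorem}

By Theorem \ref{growth} we can take $m=Nbd_2+1$, and $m=Nbd_2$ if $Nd_2$ is odd. This proves parts (1) and
(2) of the Main Theorem.

\begin{proof}
Let $\mathcal Z$ be the space of $B\in\cS^{m,m}$ such that $\cC_B(t)=0$ and $L_{jk}=0$ for $k\leq n<j$.

\emph{Commutation.} Let $B\in\mathcal Z$ and $C=Q^*BQ$. Then $\cC_R(t)=0$. For compactly supported $u$,
integration by parts gives
\[
TRu=\sum_{k\leq n}\Phi_k\int_J(R\Phi_k)^\top u\,w\,dx=\sum_{j,k\leq n}\Phi_kL_{kj}\int_J\Phi_j^\top u\,w\,dx=RTu.
\]
Next, by \eqref{prod},
\[
\cC_C(y,z)=\cC_{Q^*}(BQy,z)-\cC_{Q^*}(BQz,y)+\cC_B(Qy,Qz).
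\]
For $y,z\in\cP$ the function $w\,\cC_C(y,z)$ vanishes at the ends of $V$. With Lemma \ref{transfer} this gives
\[
\mathfrak s(f^{-1}Cy,z)-\mathfrak s(f^{-1}Cz,y)=\pm\big(w\,\cC_B(Qy,Qz)\big)(t)=0.
\]
The same computation with $B=g^{-1}$ shows that $\mathfrak s$ is symmetric. Now $L$ is the matrix of $f^{-1}C$ in the
basis above. So $S$, $L$ and $SL$ are symmetric on $\cP_n$, and $SL=LS$.

\emph{Dimension.} The conditions on $L$ number at most $N^2m(m+1)/2$. By induction on the order,
\[
B=\sum_{j=0}^m(\partial^*)^jA_j\partial^j+\sum_{j=1}^m(\partial^*)^{j-1}(\partial^*B_j-B_j\partial)\partial^{j-1}
\]
with unique symmetric matrix functions $A_j$ and skew-symmetric $B_j$. We have $\cC_B(t)=0$ when $A_j$ and $B_j$
vanish to order $j$ at $t$. These are $N^2m(m+1)/2$ further conditions. Hence
\[
\dim\mathcal Z\geq\Delta(m,m)-\delta-N^2m(m+1)=Nm-\delta+\binom{N+1}2>\binom{N+1}2.
\]

\emph{Positive order.} Suppose first that the columns of $\Phi_0(x),\dots,\Phi_n(x)$ span $\R^N$ for one $x$,
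hence for all but finitely many $x$. If $B\in\mathcal Z$ has order zero, then $R(x)$ is a symmetric matrix
annihilated by the characteristic polynomial of $(L_{jk})_{j,k\leq n}$. Its eigenvalues are thus constant, so
$R(t)=0$ forces $R=0$. The elements of order zero therefore span at most $\binom{N+1}2$ dimensions, and
$\mathcal Z$ contains an element of positive order.

If the columns never span, then $N\geq2$, $b\geq1$ and $n<d_2$. So $s=d_2+n+1\leq Nbd_2\leq m$. Put
$A=(\partial^*)^{n+1}p^{n+1}(x-t)^s\partial^{n+1}$. This operator is symmetric on polynomials, raises degrees by at
most $s$, and kills $\cP_n$. In particular $A\in\cA^s$. Take $B=g^{-1}QAQ^*g^{-1}$, so that $C=fAf$. Then
$B=X^*p^{n+1}(x-t)^sX$ with $1\leq\ord X\leq s$. So $B$ has positive order and lies in $\mathcal Z$.

\emph{Positive bandwidth.} Let $B\in\mathcal Z$ have positive order. Its leading coefficient vanishes at $t$,
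since $\cC_B(t)=0$. By \eqref{lead}, so does the leading coefficient of some nonzero entry of $C$. This entry is
not a polynomial in $E$, so $L$ is not block diagonal.
\end{proof}

\section{An obstruction to commuting operators of low order}\label{s5}
In the rest of the paper $V=(-1,1)$, $p=1-x^2$ and $w=p^a$, where $a$ is a positive integer.

\begin{proposition}\label{obstruction}
Consider a transformation with $G^{-\top}Q=\sD:=\sqrt p\,(\partial+U)$, where $U$ is a symmetric rational matrix
function. Let $m\geq0$. Suppose that the constant scalars are the only matrix polynomials $h$ of degree
$\leq m$ such that
\begin{equation}\label{hcond}
hU=Uh\qquad\text{and}\qquad\sD^*h\sD\ \text{ has polynomial coefficients}.
\end{equation}
Then for each $t$ and all large $n$, every differential operator of order $\leq2m+1$ with smooth
coefficients on $V$ that commutes with $T$ is a constant scalar.
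\end{proposition}

The polynomial $h$ will arise as the leading term of the commuting operator as $n\to\infty$.

\subsection{Reduction to the Fourier algebra}
Put $\ell=2m+3$. Let $\mathcal R$ be the space of differential operators $R$ of order $\leq2m+1$ such that
$\cC_R(t)=0$ and $\sD^*R\sD\in M_N(\cA^\ell)$. It is finite dimensional and does not depend on $n$. Let $\Pi_n$
be the orthogonal projection onto polynomials of degree $\leq n$.

\begin{lemma}\label{auto}
Let $n\geq2\ell$. If $R$ has order $\leq2m+1$ and commutes with $T$, then $R\in\mathcal R$ and $C=\sD^*R\sD$
commutes with $\Pi_n$.
\end{lemma}

\begin{proof}
The columns of $\Phi_0,\dots,\Phi_n$ are linearly independent on $J$. Testing $TR=RT$ on functions supported in
$J$ gives matrices $L_{jk}$ such that, for $k\leq n$,
\[
R\Phi_k=\sum_{j\leq n}\Phi_jL_{jk}\ \text{ on }V,\qquad R^*\Phi_k=\sum_{j\leq n}\Phi_jL_{kj}^\top\ \text{ on }J.
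\]
For a general test function $u$, what remains of $TRu=RTu$ is that $\cC_R(u,z)$ vanishes at $t$ for
$z\in\sD\cP_n$. These $z$ realize all $2m$-jets at $t$, so $\cC_R(t)=0$.

We have $\sD\pi_k=\Phi_kF(k)^\top$ and $\sD^*\Phi_k=\pi_kF(k)$. So $C$ and $C^*$ preserve $\cP_n$ and are adjoint
there. Their order is at most $\ell\leq n$, so their coefficients are polynomials. The difference
$\langle Cy,z\rangle-\langle y,C^*z\rangle$ depends only on the $(\ell-1)$-jets of $y,z$ at $\pm1$. As $\cP_n$ realizes
all of these jets, $C$ and $C^*$ are adjoint on all of $\cP$. In particular $C$ commutes with $\Pi_n$.

Write $Cx^k=\sum_s\beta_s(k)x^{k+s}$, where $\beta_s$ is a matrix polynomial of degree $\leq\ell$. For $s>\ell$ it
vanishes at $k=n-\ell,\dots,n$, so it is zero. The same holds for $C^*$. Lemma \ref{classical} now gives
$C\in M_N(\cA^\ell)$.
\end{proof}

\subsection{The cutoff as a variable}
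Let $\mu$ be an indeterminate and let $H=\frac12(xE+Ex)-\mu x$, an operator of the form used in
\cite{Per,GVZ}. It is tridiagonal, and it commutes with $\Pi_n$ when $\mu=\mu_n:=(\lambda_n+\lambda_{n+1})/2$. Let
$\cH\subset\cA^\ell[\mu]$ be the $\R[\mu]$-span of
\begin{equation}\label{Hbasis}
H^iE^j\quad(0\leq i\leq\ell),\qquad H^{i-1}[E,H]E^j\quad(1\leq i\leq\ell),\qquad j\geq0.
\end{equation}
These operators have the same leading terms as $x^iE^{i+j}$ and $-2x^{i-1}\eta E^{i+j}$. Together with the
$\ell(\ell+1)$ elements of \eqref{basis} with $j<i$, they form an $\R[\mu]$-basis of $\cA^\ell[\mu]$. So $\cH$ is
defined by $\ell(\ell+1)$ linear equations that are polynomial in $\mu$ and independent for each value of $\mu$.

For $n\geq\ell$, commuting with $\Pi_n$ also imposes $\ell(\ell+1)$ independent conditions on $\cA^\ell$. Indeed, the
$2s$ entries on the diagonals $\pm s$ that must vanish lie in distinct columns, so they take arbitrary
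values on the operators $x^su(E)$. Hence the specialization of $\cH$ at $\mu_n$ is exactly the commutant of
$\Pi_n$ in $\cA^\ell$. It follows that $\cH$ is stable under $*$.

Give $\vartheta=\sqrt p\,\partial$ weight $1$, $\mu$ weight $2$, and functions weight $0$. If
$A=\sum A_{jl}(x)\vartheta^j\mu^l$ has weight $\leq\omega$, its \emph{symbol} is
$\sigma_\omega(A)=\sum_{j+2l=\omega}A_{jl}(x)\xi^j$. Symbols are multiplicative. Put
\[
u=x-t,\qquad v=\sigma_2(E-\mu)=-\xi^2-1.
\]
Let $\epsilon\in\{0,1\}$ be the parity of $\omega$. Taylor expansion at $t$ writes
\begin{equation}\label{expand}
\sigma_\omega(A)=(\sqrt p\,\xi)^\epsilon\sum_{i,j\geq0}a_{ij}u^iv^j.
\end{equation}

\begin{lemma}\label{sectors}
\begin{enumerate}
\item If $\cC_A(t)=0$, then only terms with $i\geq j+\epsilon$ occur in \eqref{expand}.
\item If $A\in\cH$, then only terms with $j\geq i+\epsilon$ occur.
\end{enumerate}
\end{lemma}

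\begin{proof}
(1) Treating each power of $\mu$ separately, we must show that if $\ord A\leq r$, then the coefficient of
$\partial^r$ is $O(u^{\lceil r/2\rceil})$. The hypothesis says that $A(1_{u>0}\,y)=1_{u>0}\,Ay$ as distributions. Let $s$
be largest such that the Taylor expansion of $A$ contains a term $u^i\partial^{i+s}$. If $s>0$, these terms add up
to $\gamma(u\partial)\partial^s$, where $\gamma\neq0$ is a polynomial of degree $\leq r-s$. For $0\leq i<s$, the
$(s-1-i)$-th derivative of the Dirac mass occurs in $A(1_{u>0}\,u^i)$ with coefficient $i!\,\gamma(i-s)$. So $\gamma$ has
$s$ zeros. Thus $s\leq r/2$ in all cases, which proves the claim.

(2) The symbols of \eqref{Hbasis} are $(xv)^i(1+v)^j$ and $-2\sqrt p\,\xi\,v\,(xv)^{i-1}(1+v)^j$. They are
linearly independent, so no cancellation of top weight can occur, and each has the stated form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
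Suppose that the conclusion fails for infinitely many $n$. The condition $\sD^*R\sD\in M_N(\cH)$ is a linear
system on $\mathcal R$ with coefficients polynomial in $\mu$, and $R=I_N$ is a solution. By Lemma \ref{auto} it has
at least two independent solutions at infinitely many values $\mu_n$, and hence over $\R(\mu)$. So there is
$R\in\mathcal R[\mu]$, not in $\R[\mu]I_N$, with $C=\sD^*R\sD\in M_N(\cH)$. Choose it of least weight $\omega$. Its
coefficients are rational in $x$.

We have $\sigma_{\omega+2}(C)=(1+v)\sigma_\omega(R)$. Division by $1+v$ in $\R[[u,v]]$ preserves the condition in Lemma
\ref{sectors}(2). So $\sigma_\omega(R)\neq0$ satisfies both conditions of that lemma. Hence $\omega$ is even and
\[
\sigma_\omega(R)=\hat h(uv)
\]
for a matrix polynomial $\hat h$ of degree $\leq m$. Setting $\xi=0$ shows that the coefficient of $\mu^{\omega/2}$ in
$R$ is the function $h(x)=\hat h(t-x)$. So $h\in\mathcal R$, and $\sD^*h\sD$ has polynomial coefficients.

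To see that $h$ commutes with $U$ we go one weight lower. Let $\bar A$ be the entrywise adjoint of $A$, taken
without transposition, and put $A^-=(A-\bar A)/2$. Then $\sigma_r(\bar A)=(-1)^r\sigma_r(A)$. So $R^-$ and $C^-$
have weights at most $\omega-1$ and $\omega+1$. They still satisfy $\cC_{R^-}(t)=0$ and $C^-\in M_N(\cH)$. From
\[
C=\vartheta^*R\vartheta+\big(\sqrt p\,UR\vartheta+\vartheta^*R\sqrt p\,U\big)+\sqrt p\,UR\sqrt p\,U
\]
we obtain
\[
\frac{\sigma_{\omega+1}(C^-)}{\sqrt p\,\xi\,(1+v)}-\frac{\sigma_{\omega-1}(R^-)}{\sqrt p\,\xi}
=\frac{[U(t+u),\hat h(uv)]}{1+v}.
\]
By Lemma \ref{sectors} the left side contains no term $u^iv^i$. On the right side these terms add up to
$[U(t-uv),\hat h(uv)]$. Hence $hU=Uh$.

By hypothesis $h$ is a constant scalar. Then $R-h\mu^{\omega/2}$ is a solution of smaller weight, a contradiction.
\end{proof}

\section{Examples attaining the bound}\label{s6}
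We now prove part (3) of the Main Theorem. The examples come from a first order Darboux transformation
with a matrix seed function, a device also used for exceptional matrix polynomials \cite{KMR,BDZ}. They
couple $N$ scalar transformations through a term of rank one.

\subsection{The transformation}
Let $a\geq N$. For $1\leq j\leq N$ put $\kappa_j=j(2a+1-j)$ and
\[
y_j=c_j\,{}_2F_1\big(j,2a+1-j;a+1;\tfrac{1+x}2\big)=(1-x)^{-a}q_j(x),\qquad c_j>0.
\]
Then $(E+\kappa_j)y_j=0$, and $y_j$ is positive and increasing on $V$. By Euler's transformation and the
Chu--Vandermonde identity, $q_j$ is a polynomial of degree $a-j$ that is positive on $[-1,1]$. Its zeros are
simple, being ordinary points of the equation. Let $\tilde y_j=(1+x)^{-a}\tilde q_j$ be the positive multiple of
$y_j(-x)$ with
\begin{equation}\label{wr}
pw\,(y_j'\tilde y_j-y_j\tilde y_j')=1.
\end{equation}
The function $s=\sum_j\tilde q_j/q_j$ is positive on $[-1,1]$. Its $j$-th term is proportional to $c_j^{-2}$ and has
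degree zero, so we can choose the $c_j$ with $s(\infty)\neq0$. Then $\tau=s\,q_1\cdots q_N$ is a polynomial of degree
\[
c=Na-N(N+1)/2.
\]

In this section the $e_j$ are the unit columns. Let $Y$ be the matrix with columns $\sum_j\tilde y_je_j$ and
$y_je_j-y_1e_1$ for $2\leq j\leq N$. Then $Y=Z\Theta$, where
$\Theta=\diag((1+x)^{-a},(1-x)^{-a},\dots,(1-x)^{-a})$ and $Z$ is a polynomial matrix of degree $a-1$ with
$\det Z=\tau$. The matrix $U=-Y'Y^{-1}$ has entries
\begin{equation}\label{U}
U_{ij}=-\delta_{ij}\frac{y_j'}{y_j}+\frac1{p\,s\,q_iq_j},
\end{equation}
as one checks on the columns of $Y$ using \eqref{wr}. So $U$ is symmetric, and $xU\to\diag(1,\dots,N)$ as
$x\to\infty$. Put $\sD=\sqrt p\,(\partial+U)$, $G=\sqrt p\,Z$ and
\[
Q=G^\top\sD=Z^\top\eta-p\,(Z')^\top-p\,\Theta^{-1}\Theta'Z^\top,\qquad F(k)=\diag\big(\sqrt{\lambda_k+\kappa_j}\big).
\]

\begin{lemma}\label{legit}
These data define a self-adjoint bispectral Darboux transformation of degree $(2a,1)$. It has a
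presentation of the same degree with nondegenerate leading terms.
\end{lemma}

\begin{proof}
The operator $Q$ lies in $M_N(\cA^a)$ and not in $M_N(\cA^{a-1})$. As $U$ is symmetric, $\sD^*\sD-E$ has order zero.
Since $\sD^*\sD$ kills $Y$, we get $Q^*g^{-1}Q=\sD^*\sD=E+\diag(\kappa_j)=f$. It follows that $Qf^{-1}Q^*-g$ maps $\cP$
into the polynomial vectors killed by
\[
Q^*g^{-1}=-w^{-1}Y^{-\top}\partial\,w\Theta.
\]
The diagonal entries of $w\Theta$ are $(1\pm x)^a$, so the only such vector is zero. This proves \eqref{darb}.

Row reduce $Z^\top$ and multiply its rows by powers of $x+2$. This gives a polynomial matrix $\Xi$, invertible on
$V$, such that $\Xi Z^\top$ has degree $a-1$ and an invertible leading coefficient $Z_0$. Replacing $Q,G$ by
$\Xi Q,G\Xi^\top$ preserves \eqref{darb} and the $\Phi_k$. The new operator $Q=\Xi Z^\top(\eta+pU)$ is still in
$M_N(\cA^a)$, and its coefficient of $\partial$ is invertible on $V$. It sends $x^k$ to
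$-Z_0\diag(k+j)\,x^{k+a}+\cdots$, so one outer diagonal has invertible blocks. So has the other, because
$Qf^{-1}Q^*=g$ now has degree $2a$ and an invertible leading coefficient.
\end{proof}

\subsection{Coincidences among the seeds}
Let $v_j=(y_j,\eta y_j)^\top$. Call $x\in\mathbb C\setminus\{\pm1\}$ \emph{exceptional} if three of the vectors $v_j(x)$
are proportional, or if two of the numbers $y_j(x)$ vanish.

\begin{lemma}\label{exceptional}
The number of exceptional points is at most a constant $\nu_N$ depending only on $N$.
\end{lemma}

\begin{proof}
The equation $(E+\kappa_j)y=0$ reads $\eta^2y=2ax\,\eta y+\kappa_jp\,y$. A direct computation shows that $\eta-jx$ maps
$\ker(E+\kappa_j)$ to $\ker(E+\kappa_{j+1})$, and that it acts on $(y,\eta y)^\top$ by
\[
M_j=\begin{pmatrix}-jx&1\\ j(2a-j)p&(2a-j)x\end{pmatrix},\qquad\det M_j=-j(2a-j)\neq0.
\]
It preserves regularity at $-1$. So $v_j$ is a constant multiple of $P_jv_1$, where $P_j=M_{j-1}\cdots M_1$ has
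degree at most $2N$. At an exceptional point, two binary forms in $v$ have the common zero $v_1(x)\neq0$. They are
either $\det(P_iv,P_jv)$ and $\det(P_iv,P_lv)$, or the first entries of $P_iv$ and $P_jv$. Their resultant is a
polynomial in $x$ of degree at most $16N$. It remains to show that none of these resultants vanishes
identically.

Let $z_1\neq0$ be any complex solution of $(E+\kappa_1)z=0$, and put $z_{j+1}=(\eta-jx)z_j$. All solutions of the
$j$-th equation are rational. By the indicial equation at infinity, their degrees are $-j$ or $j-1-2a$. These
numbers have opposite parity, so the even and the odd solution realize one each. Since $\eta-jx$ reverses
parity,
\[
z_j=\alpha z_j^++\beta z_j^-,\qquad\deg z_j^+=-j,\qquad\deg z_j^-=j-1-2a,
\]
with fixed functions $z_j^\pm$ and constants $\alpha,\beta$ independent of $j$. These $2N$ degrees are distinct. For
large $|x|$ the ratio $|z_j^-/z_j^+|$ grows by a factor comparable to $|x|^2$ from each $j$ to the next. So,
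uniformly in $(\alpha:\beta)$ and for all $j$ with at most one exception, one of the two terms of $z_j(x)$ exceeds the
other by at least a constant multiple of $|x|$. For those $j$ we have $z_j(x)\neq0$, and $xz_j'/z_j$ is within
$O(1/|x|)$ of the degree of the dominant term. These values are distinct. Hence the resultants are nonzero for
large $|x|$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{central}
The hypothesis of Proposition \ref{obstruction} holds for $m\leq c$ if $N=1$, and for
$m\leq c-2N-3N\nu_N$ if $N\geq2$.
\end{lemma}

\begin{proof}
Let $h$ satisfy \eqref{hcond} and have degree $\leq m$. We first show that $h$ is scalar valued, so let $N\geq2$.
For large $x$ the symmetric matrix $U$ has distinct eigenvalues. Hence $h$ is symmetric. Put
$W_{ij}=q_iq_j'-q_i'q_j$. By \eqref{U}, the equation $hU=Uh$ says that
\begin{equation}\label{spline}
h_{ij}W_{ij}=H_i-H_j,\qquad\text{where}\quad H_i=\frac{q_i}{ps}\sum_l\frac{h_{il}}{q_l}.
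\end{equation}
So the $H_i-H_1$ are polynomials of degree at most $m+N-3$. For $0\leq r\leq N-2$ put
\[
\Sigma_r=\sum_{i=1}^N(H_i-H_1)\frac{q_i^{N-2-r}(q_i')^r}{\prod_{j\neq i}W_{ij}}.
\]
Since $\deg W_{ij}=\deg q_i+\deg q_j-1$, we have $\deg\Sigma_r\leq m+2N-4-c<-3N\nu_N$.

We count the poles of $\Sigma_r$. The identity
\[
\big((1+x)^{a+1}(1-x)^{1-a}W_{ij}\big)'=(\kappa_j-\kappa_i)(1+x)^a(1-x)^{-a}q_iq_j
\]
shows that $W_{ij}(\pm1)\neq0$ and that the zeros of $W_{ij}$ have multiplicity at most three. At a point that is
not exceptional, the pairs $\{i,j\}$ with $W_{ij}=0$ are disjoint. The two terms of such a pair add up to
\[
\frac{(H_i-H_1)\psi(q_i,q_i')-(H_j-H_1)\psi(q_j,q_j')}{W_{ij}},\qquad
\psi(\alpha,\beta)=\frac{\alpha^{N-2-r}\beta^r}{\prod_{l\neq i,j}(\alpha q_l'-\beta q_l)}.
\]
The function $\psi$ is homogeneous of degree zero and regular at the point in question. So
$\psi(q_i,q_i')-\psi(q_j,q_j')$ is locally divisible by $W_{ij}$. By \eqref{spline}, so is $H_i-H_j$. Hence $\Sigma_r$ has
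poles only at exceptional points, at most $3N\nu_N$ of them with multiplicity. In view of its degree,
$\Sigma_r=0$.

The equations $\Sigma_r=0$ form a Vandermonde system of rank $N-1$ with the distinct nodes $q_i'/q_i$. By
Lagrange interpolation, its solutions are the vectors with equal entries. So all $H_i$ are equal. By
\eqref{spline}, $h$ is diagonal, and $h_{ii}=psH_i$ does not depend on $i$.

For scalar valued $h$ we have $\sD^*h\sD=hf-ph'(\partial+U)$. So $ph'U$ is a polynomial. If $N=1$, then
$pU=-p\tilde y_1'/\tilde y_1$ has $c$ poles. If $N\geq2$, then $pU_{12}=q_3\cdots q_N/\tau$. At a zero of $q_l$ that is not
exceptional, $\tau=\tilde q_l\prod_{j\neq l}q_j$ is nonzero by \eqref{wr}. So $pU_{12}$ has at least $c-N\nu_N$ poles with
multiplicity. In both cases $h'$ has at least $m$ zeros, and so $h'=0$.
\end{proof}

\begin{proof}[Proof of part (3) of the Main Theorem]
Take $a=d_1/2$ and the transformation of Lemma \ref{legit}, so that $2c=Nd_1-N(N+1)$. Let $m$ be the largest
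value allowed in Lemma \ref{central}. By Proposition \ref{obstruction}, for each $t$ and all large $n$, a commuting
operator other than a constant scalar has order at least $2m+2$. (For $m<0$ this is vacuous.) Finally,
$2m+2=Nd_1-C_N$, where $C_1=0$ and $C_N=N^2+5N-2+6N\nu_N$ for $N\geq2$.
\end{proof}

\end{document}
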